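\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\lk}{\mathrm{link}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Farey fractions and linking numbers]{Farey fractions and linking numbers of modular knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
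We give an elementary proof of Kelmer's theorem that the closed geodesics on the modular surface having a given linking number with the trefoil are equidistributed, and of the Sarnak--Mozzochi asymptotic for their number. Deleting the largest partial quotient of such a geodesic leaves a Farey fraction, and the linking number determines what was deleted. Both results then follow from the classical metric theory of continued fractions and the ergodic theorem. No trace formula, zeta function or Tauberian theorem is used.
\end{abstract}

\maketitle

\section{Introduction}
Let $\calM=\PSL_2(\bbZ)\backslash\bbH$, and let $\mu$ be the Liouville probability measure on its unit tangent bundle $T^1\calM$. This three-manifold is the complement of a trefoil in $S^3$. An oriented primitive closed geodesic $\gamma$ therefore has, besides its length $\ell(\gamma)$, a linking number $\lk(\gamma)$ with the trefoil, which was computed by Ghys \cite{Ghys}. Write $\calC_n$ for the set of such geodesics with $\lk(\gamma)=n$, and $\calC_n(T)$ for those among them of length at most $T$.

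Sarnak \cite{Sarnak} and Mozzochi \cite{Mozzochi} counted $\calC_n(T)$ by means of the Selberg trace formula in real weight, with estimates uniform in the weight (see \cite{BurrinEssen} for other Fuchsian groups). Kelmer \cite{Kelmer} then proved that $\calC_n(T)\cup\calC_{-n}(T)$ becomes equidistributed. His proof, which builds on Pollicott's work \cite{Pollicott}, uses the trace formula estimate to locate the zeros of a family of Fredholm determinants, and continues with perturbation theory and a Tauberian theorem. He asked whether the count could be obtained by dynamical means alone. In this note we obtain the count and the equidistribution together, without any of these tools.

As in \cite{Kelmer}, there is a version for quadratic irrationals and a version for geodesics. Let $Q$ be the set of $x\in(0,1)$ with a purely periodic continued fraction. Write $x=[\overline{a_1,\ldots,a_{2k}}]$ with the shortest even period and put
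\[
\Alt(x)=\sum_{j=1}^{2k}(-1)^ja_j,\qquad \ell(x)=-2\sum_{j=0}^{2k-1}\log G^jx,
\]
where $Gx=\{1/x\}$ is the Gauss map. Let $Q_n(T)$ consist of the $x\in Q$ with $\Alt(x)=n$ and $\ell(x)\le T$, and let $d\nu=\frac{1}{\log 2}\frac{dx}{1+x}$ be the Gauss measure.

\begin{thm}\label{t:Q}
Fix $n\in\bbZ$. Then $|Q_n(T)|\sim\frac{\log 2}{\pi^2}\frac{e^T}{T}$, and every $f\in C([0,1])$ satisfies
\[
\lim_{T\to\infty}\frac1{|Q_n(T)|}\sum_{x\in Q_n(T)}f(x)=\int_0^1f\,d\nu .
\]
\end{thm}

\begin{thm}\label{t:C}
Fix $n\in\bbZ$. Then $|\calC_n(T)|\sim\frac{e^T}{3T^2}$, and every $F\in C_c(T^1\calM)$ satisfies
\[
\lim_{T\to\infty}\frac1{|\calC_n(T)|}\sum_{\gamma\in\calC_n(T)}\frac1{\ell(\gamma)}\int_\gamma F=\int_{T^1\calM}F\,d\mu ,
\]
where $\int_\gamma F$ is the arc length integral over one period.
\end{thm}

Taking $n$ and $-n$ together gives Theorems 1 and 3 of \cite{Kelmer}. It was suggested there that the two signs could be separated, as they are here. We do not discuss the results of that paper on inert geodesics.

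The proof rests on one observation. A closed geodesic is a cyclic word of partial quotients, and its linking number is their alternating sum. Delete the largest partial quotient $h$. What remains is the continued fraction of a rational number $p/q$, with $e^{\ell(\gamma)/2}\approx hq$. Since the linking number is prescribed, $h$ can be recovered from $p/q$ and the parity of its position. We will see that $h$ is usually of order $T$, so most of $\calC_n(T)$ maps, at most two-to-one, to the Farey fractions of order about $e^{T/2}/T$. There are about $e^T/T^2$ of these, and the image is described by inequalities which hold with positive probability. A weak limit law is therefore enough for the count, and the ergodic theorem is enough for the equidistribution.

\begin{rem}
Apart from the standard coding of closed geodesics and Ghys's formula, we quote two textbook facts from dynamics: L\'evy's form of the Gauss--Kuzmin theorem, and the ergodicity of the geodesic flow. Unlike the trace formula, our argument gives no power saving error term.
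\end{rem}

\begin{rem}
Once the count is known, one can also approach equidistribution through the principle that every sufficiently large family of periodic orbits is equidistributed. See Kifer \cite{Kifer}, Aka and Einsiedler \cite{AkaEinsiedler}, and, for suspensions of countable shifts, Iommi, Riquelme and Velozo \cite{IRV}. That route uses large deviations or effective mixing, and it takes the size of the family as an input.
\end{rem}

\begin{rem}
Several of our steps have precedents. Removing the largest summand is a familiar way to study a heavy tailed sum conditioned on its value \cite{ArmendarizLoulakis,BaeriswylStufler}. Constantinescu and Nordentoft \cite{CN} transfer statistics from vertical geodesics to closed ones through a many-to-many correspondence. The Cauchy law for alternating sums of partial quotients is due to Vardi \cite{Vardi} for rationals, in terms of Dedekind sums, and to Guivarc'h and Le Jan \cite{GLJ} for reals. See \cite{BettinDrappeau} for a proof by transfer operators, and \cite{Fixed} for a fixed denominator version through the Poisson statistics of large digits. Hensley \cite{Hensley} found the law of the largest partial quotient of a rational. Proposition \ref{p:law} below is a joint form of the laws of Vardi and Hensley, and Lemma \ref{l:bounded} is a crude estimate of Hensley's type. We prove both directly.
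\end{rem}

\section{Background and notation}
The notations $A\lesssim B$ and $A=O(B)$ mean that $|A|$ is at most a constant multiple of $B$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Lebesgue measure is denoted by $|\cdot|$, as is the size of a finite set. Throughout,
\[
c=\frac{3}{\pi^2},\qquad \beta=-\int_0^1\log z\,d\nu(z)=\frac{\pi^2}{12\log 2}.
\]

\subsection{Continued fractions}
A \emph{word} is a finite, possibly empty, sequence $u=a_1\cdots a_k$ of positive integers, called digits. It is even or odd according to its length $|u|=k$. We write $\max u$ for its largest digit, $\Sigma(u)=\sum a_j$, and $\Alt(u)=\sum(-1)^ja_j$. Put
\[
B_a=\begin{pmatrix}0&1\\1&a\end{pmatrix},\qquad
B_u=B_{a_1}\cdots B_{a_k}=\begin{pmatrix}p'(u)&p(u)\\q'(u)&q(u)\end{pmatrix}.
\]
Then $p(u)/q(u)=[a_1,\ldots,a_k]$ in lowest terms, $0\le q'(u)\le q(u)$, and
\begin{equation}\label{e:mult}
q(uv)=q'(u)p(v)+q(u)q(v)\ge q(u)q(v).
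\end{equation}
In particular, appending two digits at least doubles $q$. Let $I_u$ be the set of irrationals in $(0,1)$ whose expansion begins with $u$. With $q=q(u)$ and $q'=q'(u)$ we have the usual formulas (see \cite[Chapter 1]{IK})
\begin{equation}\label{e:cyl}
|I_u|=\frac1{q(q+q')}\le 2^{-k},\qquad \prod_{j=0}^{k-1}G^jz=\frac1{q+q'G^kz}\quad(z\in I_u).
\end{equation}

We use the following form of the Gauss--Kuzmin theorem (see \cite[Section 1.3]{IK}).

\begin{thm*}[L\'evy]
There is $\rho\in(0,1)$ such that, for $P$ either Lebesgue measure or $\nu$,
\[
P(I_u\cap G^{-|u|-k}E)=P(I_u)\,\nu(E)\,(1+O(\rho^k)),
\]
uniformly over words $u$, integers $k\ge0$ and Borel sets $E\subset(0,1)$.
\end{thm*}

Thus, if $\phi,\chi$ are integrable and $\phi$ depends only on the first $i$ digits,
\begin{equation}\label{e:mix}
\int\phi\cdot(\chi\circ G^{i+k})\,dP=\int\phi\,dP\int\chi\,d\nu+O\big(\rho^k\|\phi\|_1\|\chi\|_1\big).
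\end{equation}
In particular $G$ is mixing for its invariant measure $\nu$, so $G^2$ is ergodic.

\subsection{Farey fractions}
Every rational in $(0,1]$ is $p(w)/q(w)$ for exactly one odd word $w$. Hence
\[
\calW(Y)=\{w\text{ odd}: q(w)\le Y\}
\]
is a copy of the Farey fractions of order $Y$. Even words correspond in the same way to the rationals in $[0,1)$. So at most $2q$ words have denominator $q$, and at most $2Z^2$ have denominator $\le Z$.

For $Z\ge2$, M\"obius inversion shows that the number of primitive lattice points in a triangle $\Delta\subset[0,Z]^2$ is
\begin{equation}\label{e:lattice}
2c\cdot\mathrm{area}(\Delta)+O(Z\log Z),
\end{equation}
because $\Delta$ contains $\mathrm{area}(\Delta)/d^2+O(Z/d)$ nonzero points of $d\bbZ^2$ for $d\le Z$, and none for $d>Z$. In particular $|\calW(Y)|\sim cY^2$.

\subsection{Geodesic flow}
For $z\in\bbR$ let $V(z,t)$ be the downward unit vector at $z+ie^{-t}$. The geodesic in $\bbH$ from $x^*\in\bbR$ to $x\in\bbR$ has the unit speed parametrization
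\[
t\mapsto x+\frac{ie^{-t}}{1+ibe^{-t}},\qquad b=\frac1{x^*-x}.
\]
Let $U(t)$ be its tangent vector. Applying the isometry $\zeta\mapsto e^t(\zeta-z)$, we see that in an invariant Riemannian metric on $T^1\bbH$
\begin{equation}\label{e:shadow}
\mathrm{dist}(U(t),V(z,t))\lesssim |b|e^{-t}+|x-z|e^t,
\end{equation}
provided the right side is at most $1/2$.

We regard $F\in C_c(T^1\calM)$ as a bounded, uniformly continuous function on $T^1\bbH$. The geodesic flow is ergodic for $\mu$ \cite[Chapter 9]{EW}, so the forward averages of $F$ along $U$ tend to $\int F\,d\mu$ for Lebesgue almost every pair $(x^*,x)$. By Fubini's theorem and \eqref{e:shadow} with $z=x$,
\begin{equation}\label{e:generic}
\frac1T\int_0^TF(V(z,t))\,dt\to\int F\,d\mu\qquad\text{for almost every }z\in\bbR .
\end{equation}

\subsection{Linking numbers}
Let $L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Oriented closed geodesics correspond to hyperbolic conjugacy classes in $\PSL_2(\bbZ)\cong\bbZ/2*\bbZ/3$. By the normal form in a free product, these classes correspond to cyclic words in $L$ and $R$ involving both letters, and a class is primitive when its word is not a proper power. Ghys's theorem states that the linking number is the number of $R$'s minus the number of $L$'s (see \cite[Section 3]{Ghys} or \cite{Simon}).

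Since $L^aR^b=B_aB_b$, this gives the classical coding of \cite{Artin,Series}. A primitive geodesic $\gamma$ is represented by $B_u$, where $u$ is a nonempty even word which is not a repetition of a shorter even word. The word $u$ is unique up to rotation by an even number of places, and
\[
\lk(\gamma)=\Alt(u).
\]
The matrix $B_u$ has attracting fixed point $x=[\overline{u}]$ and repelling fixed point $\bar x<-1$, the conjugate of $x$. Its larger eigenvalue is
\begin{equation}\label{e:length}
e^{\ell(\gamma)/2}=q(u)+q'(u)x,
\end{equation}
so $\ell(\gamma)=\ell(x)$ by \eqref{e:cyl}. The even rotations of $u$ give a set $Q_\gamma\subset Q$ of $|u|/2$ points, and
\begin{equation}\label{e:union}
Q_n(T)=\bigsqcup_{\gamma\in\calC_n(T)}Q_\gamma,\qquad |Q_\gamma|\le\log_2q(u)\lesssim\ell(\gamma).
\end{equation}

\section{Closed geodesics and Farey fractions}
From now on $n$ is fixed. In this section we attach a Farey fraction to each geodesic in $\calC_n$, and show that the digit deleted in the process is usually of order $T$.

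\subsection{Deleting the largest digit}
For $\gamma\in\calC_n$ let $h=h_\gamma$ be the largest digit of its word, and choose one occurrence of it. According to the parity of its position, an even rotation brings the word to the form $wh$ or $hw$, with $w=w_\gamma$ odd. Put $\sigma_\gamma=1$ in the first case and $\sigma_\gamma=-1$ in the second.

\begin{lem}\label{l:cut}
For $\gamma\in\calC_n$, write $h,w,\sigma$ for $h_\gamma,w_\gamma,\sigma_\gamma$.
\begin{enumerate}
\item We have
\[
h=\sigma n-\Alt(w)\ge\max w,\qquad h\,q(w)\le e^{\ell(\gamma)/2}\le(h+2)\,q(w).
\]
\item The map $\gamma\mapsto(w_\gamma,\sigma_\gamma)$ is injective on $\calC_n$. Its image contains every pair of an odd word $w$ and a sign $\sigma$ with $\sigma n-\Alt(w)>\max w$.
\item Let $x=[\overline{wh}]$. Then $\gamma$ has a lift running from $\sigma\bar x$ to $\sigma x$, and $Q_\gamma$ consists of the points $G^jx$ with $0\le j\le|w|$ and $(-1)^j=\sigma$.
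\end{enumerate}
\end{lem}

\begin{proof}
We have $\Alt(wh)=\Alt(w)+h=-\Alt(hw)$. This gives the formula for $h$, and hence injectivity. The matrices $B_{wh}$ and $B_{hw}=B_hB_{wh}B_h^{-1}$ have the same eigenvalues, so \eqref{e:length} gives $e^{\ell(\gamma)/2}=(h+x)q(w)+q'(w)$, which proves (1).

Given a pair $(w,\sigma)$ with $h:=\sigma n-\Alt(w)>\max w$, form $wh$ or $hw$ according to $\sigma$. The largest digit of this word occurs only once. So the word is not a repetition, and it defines a geodesic in $\calC_n$ whose pair is $(w,\sigma)$. This proves (2).

The description of $Q_\gamma$ is immediate, as is that of the lift when $\sigma=1$. For $\sigma=-1$ let $D=\mathrm{diag}(-1,1)$. Since $B_hD\in\SL_2(\bbZ)$, the matrix $B_{hw}$ is conjugate in $\SL_2(\bbZ)$ to $DB_{wh}D$, whose axis runs from $-\bar x$ to $-x$.
\end{proof}

\subsection{The size of the largest digit}

\begin{lem}\label{l:bounded}
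There is $\kappa\in(0,\frac12]$ such that, uniformly in $M\ge1$ and $Z>0$, the number of $w\in\calW(Z)$ with $\max w\le M$ is $O(Z^{2-\kappa/M})$.
\end{lem}

\begin{proof}
Let $s=\kappa/M$ and give a word $u$ the weight $\omega(u)=|I_u|\,q(u)^s$. The ratios $r_a=|I_{ua}|/|I_u|$ sum to $1$. With $\theta=q'(u)/q(u)\in[0,1]$, \eqref{e:cyl} gives
\[
\frac1{3a^2}\le r_a=\frac{1+\theta}{(a+\theta)(a+1+\theta)}\le\frac2{a^2}.
\]
As $q(ua)\le(a+1)q(u)$, we get
\[
\sum_{a\le M}\frac{\omega(ua)}{\omega(u)}\le1-\sum_{a>M}r_a+\sum_{a\ge1}r_a\big((a+1)^s-1\big)\le1-\frac1{6M}+O(s),
\]
which is at most $1$ if $\kappa$ is a small enough absolute constant. The empty word has weight $1$. By induction on the maximal length, a finite family of words with digits $\le M$, none of which is a prefix of another, has total weight at most $1$.

The odd words with digits $\le M$ and $Z/2<q\le Z$ form such a family, because appending two digits at least doubles $q$. Each has weight at least $\frac12Z^{s-2}$, so there are at most $2Z^{2-s}$ of them. Now sum over $Z,Z/2,Z/4,\ldots$.
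\end{proof}

\begin{cor}\label{c:tight}
Uniformly in $0<\eps<1$, all but $O(\eps e^T/T^2)$ of the geodesics in $\calC_n(T)$ satisfy $\eps T<h_\gamma\le T/\eps$.
\end{cor}

\begin{proof}
By Lemma \ref{l:cut}, the map $\gamma\mapsto w_\gamma$ is at most two-to-one and $q(w_\gamma)\le e^{T/2}/h_\gamma$. So $O(\eps^2e^T/T^2)$ geodesics have $h_\gamma>T/\eps$. For $M\ge1$, Lemma \ref{l:bounded} bounds the number with $M/2<h_\gamma\le M$ by a constant times
\[
\Big(\frac{e^{T/2}}M\Big)^{2-\kappa/M}\lesssim\frac{e^T}{M^2}\,e^{-\kappa T/(2M)}\lesssim\frac{e^TM}{T^3}.
\]
Sum this over the values $M=2^{-j}\eps T\ge1$ with $j\ge0$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Statistics of Farey fractions}
We need two facts about $\calW(Y)$ when $Y=Y(T)\asymp e^{T/2}/T$. The first says that, apart from a negligible tail, the digits of a random fraction are those of a random real number. Let $N$ be the largest even integer with $\beta N\le T/2-2T^{2/3}$, so that
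\begin{equation}\label{e:N}
N\sim(2c\log2)\,T .
\end{equation}
Call a word $u$ \emph{regular} if $|u|=N$ and $|\log q(u)-\beta N|\le T^{2/3}$. Call an odd word \emph{good} if it has the form $uv$ with $u$ regular and $\Sigma(v)\le T^{3/4}$.

\begin{prop}\label{p:good}
As $T\to\infty$ we have $\sum_{u\ \mathrm{regular}}|I_u|\to1$. If $Y\asymp e^{T/2}/T$ then, uniformly for regular $u$, the number of good words in $\calW(Y)$ beginning with $u$ is $(c+o(1))Y^2|I_u|$. Consequently, all but $o(Y^2)$ words in $\calW(Y)$ are good.
\end{prop}

The second is a weak limit law. For $m>0$ define
\begin{gather*}
\Phi_m(t)=\exp\Big(2c\int_0^\infty\big(\one_{y\le m}\cos(ty)-1\big)\frac{dy}{y^2}\Big),\\
\psi_m(y)=\frac1{2\pi}\int_\bbR\Phi_m(t)\cos(ty)\,dt .
\end{gather*}
Since $\int_0^\infty(1-\cos ty)y^{-2}dy=\pi|t|/2$, we also have
\begin{equation}\label{e:Phi}
\Phi_m(t)=\exp\Big(-\frac{3|t|}{\pi}-2c\int_m^\infty\cos(ty)\frac{dy}{y^2}\Big)\le e^{2c/m}e^{-3|t|/\pi}.
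\end{equation}
Thus $\psi_m(y)$ is well defined and jointly continuous in $(m,y)$.

\begin{prop}\label{p:law}
Fix $m>0$, an integer $d$ and an interval $J$. If $Y\asymp e^{T/2}/T$ then, as $T\to\infty$,
\[
\frac1{Y^2}\Big|\Big\{w\in\calW(Y):\max w\le mT,\ \frac{d-\Alt(w)}T\in J\Big\}\Big|\to c\int_J\psi_m(y)\,dy .
\]
\end{prop}

We first deduce the theorems, and then prove the two propositions.

\subsection{Counting}
Fix $0<m<m'$, and let $K$ be the number of $\gamma\in\calC_n(T)$ with $mT<h_\gamma\le m'T$. Consider the pairs $(w,\sigma)$ with $mT<\sigma n-\Alt(w)\le m'T$. By Lemma \ref{l:cut}, $K$ is at least the number of these pairs with
\[
\max w\le mT,\qquad q(w)\le e^{T/2}/(m'T+2),
\]
and at most the number with
\[
\max w\le m'T,\qquad q(w)\le e^{T/2}/(mT).
\]
Proposition \ref{p:law}, applied once for each sign, gives
\[
\frac{2c}{m'^2}\int_m^{m'}\psi_m(y)\,dy-o(1)\le\frac{K}{e^T/T^2}\le\frac{2c}{m^2}\int_m^{m'}\psi_{m'}(y)\,dy+o(1).
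\]
Sum over a partition of $(\eps,1/\eps]$. Let $T\to\infty$, then let the mesh tend to zero, and finally let $\eps\to0$ using Corollary \ref{c:tight}. The result is
\[
\lim_{T\to\infty}\frac{|\calC_n(T)|}{e^T/T^2}=\int_0^\infty\frac{2c}{m^2}\,\psi_m(m)\,dm .
\]

The integrand is a derivative. Indeed, \eqref{e:Phi} gives $\partial_m\Phi_m(t)=2cm^{-2}\cos(tm)\Phi_m(t)$ and justifies differentiation under the integral sign, so
\[
\frac{d}{dm}\psi_m(0)=\frac{2c}{m^2}\,\psi_m(m).
\]
As $m\to\infty$, \eqref{e:Phi} shows that $\psi_m(0)\to\frac1{2\pi}\int_\bbR e^{-3|t|/\pi}dt=\frac13$. For $m\le1$, the relations $\Phi_m(t)=\Phi_1(mt)^{1/m}$ and $0<\Phi_1\le e^{-2c}$ give
\[
0\le\psi_m(0)\le m^{-1}e^{-2c(1/m-1)}\psi_1(0),
\]
which tends to $0$ with $m$. Therefore
\begin{equation}\label{e:count}
|\calC_n(T)|\sim\frac{e^T}{3T^2}.
\end{equation}

\subsection{Equidistribution}
\begin{proof}[Proof of Theorems \ref{t:Q} and \ref{t:C}]
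Fix $f$, $F$ and $\eta>0$. Let $\Omega_T$ be the set of irrational $z\in(0,1)$ such that, for both signs $\sigma$, the averages
\begin{equation}\label{e:averages}
\frac1T\int_0^TF(V(\sigma z,t))\,dt\qquad\text{and}\qquad\frac2N\sum_{\substack{0\le j<N\\(-1)^j=\sigma}}f(G^jz)
\end{equation}
are within $\eta$ of $\int F\,d\mu$ and $\int f\,d\nu$ respectively. By \eqref{e:generic} and the ergodic theorem for $G^2$ we have $|\Omega_T|\to1$.

Call a word \emph{typical} if it is good and its regular prefix $u$ satisfies $I_u\cap\Omega_T\ne\emptyset$. The sets $I_u$ with $|u|=N$ that miss $\Omega_T$ have total measure $o(1)$. So for fixed $\eps$ and $Y=e^{T/2}/(\eps T)$, Proposition \ref{p:good} shows that all but $o(Y^2)$ words in $\calW(Y)$ are typical. By Lemma \ref{l:cut} and Corollary \ref{c:tight}, the map $\gamma\mapsto w_\gamma$ is at most two-to-one and sends all but $O(\eps e^T/T^2)$ elements of $\calC_n(T)$ into $\calW(Y)$. As $\eps$ is arbitrary, $w_\gamma$ is typical for all but $o(e^T/T^2)$ geodesics $\gamma\in\calC_n(T)$.

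Suppose that $w_\gamma=uv$ is typical. Choose $z\in I_u\cap\Omega_T$, and let $\sigma$ and $x\in I_u$ be as in Lemma \ref{l:cut}. Since $2\log q(u)=T+O(T^{2/3})$ and $2\log q(u)\le\ell(\gamma)\le T$, we have
\[
\ell(\gamma)=T+O(T^{2/3}),\qquad|x-z|\le q(u)^{-2}=e^{-T+O(T^{2/3})}.
\]
Apply \eqref{e:shadow} to the lift of $\gamma$ from $\sigma\bar x$ to $\sigma x$, for which $|b|<1$. This lift stays within $o(1)$ of $V(\sigma z,t)$ for $T^{3/4}\le t\le T-T^{3/4}$. Similarly $|G^jx-G^jz|\le2^{j-N}$ for $j<N$, while $N\le|w_\gamma|\le N+T^{3/4}$. As $F$ and $f$ are bounded and uniformly continuous, the quantities
\begin{equation}\label{e:orbit}
\frac1{\ell(\gamma)}\int_\gamma F\qquad\text{and}\qquad\frac2N\sum_{y\in Q_\gamma}f(y)
\end{equation}
differ from the averages \eqref{e:averages} by $o(1)$, uniformly in $\gamma$. They are therefore within $\eta+o(1)$ of $\int F\,d\mu$ and $\int f\,d\nu$.

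The remaining geodesics are a vanishing proportion of $\calC_n(T)$ by \eqref{e:count}, and for them the quantities \eqref{e:orbit} are $O(1)$ by \eqref{e:union}. Since $\eta$ is arbitrary, the means of \eqref{e:orbit} over $\calC_n(T)$ tend to $\int F\,d\mu$ and $\int f\,d\nu$. The first limit completes the proof of Theorem \ref{t:C}. By \eqref{e:union}, \eqref{e:N} and \eqref{e:count}, the second reads
\[
\sum_{y\in Q_n(T)}f(y)=\Big(\int f\,d\nu+o(1)\Big)\frac{\log2}{\pi^2}\frac{e^T}T .
\]
Together with its special case $f=1$, this is Theorem \ref{t:Q}.
\end{proof}

\subsection{Proof of Proposition \ref{p:good}}
Let $g(z)=-\log z=\log(a_1(z)+Gz)$, where $a_j(z)$ denotes the $j$th digit of $z$. This function is in $L^2(\nu)$ and has mean $\beta$. For each $i\ge1$ it is uniformly within $2^{1-i}$ of a function of the first $i$ digits. Taking $i=\lceil j/2\rceil$ in \eqref{e:mix}, we see that the covariance of $g$ and $g\circ G^j$ under $\nu$ decays exponentially in $j$. So $\sum_{j<N}g\circ G^j$ has variance $O(N)$. By \eqref{e:cyl}, this sum equals $\log q(u)+O(1)$ on $I_u$ when $|u|=N$. Chebyshev's inequality now shows that the $I_u$ with $|u|=N$ and $u$ not regular have total measure $O(T^{-1/3})$.

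Next let $u$ be regular and put $Z=Y/q(u)$. Then $\log Z\asymp T^{2/3}$ and $Z^2\asymp Y^2|I_u|$. Since $N$ is even, \eqref{e:mult} shows that $uv\in\calW(Y)$ exactly when $v$ is odd and the primitive lattice point $(p(v),q(v))$ lies in the triangle
\[
\{(r,s):0<r\le s,\ q'(u)r+q(u)s\le Y\}\subset[0,Z]^2 .
\]
This triangle has area $\frac12Y^2|I_u|$. By \eqref{e:lattice} there are $(c+o(1))Y^2|I_u|$ such words $v$, and they all lie in $\calW(Z)$.

It remains to see that only $o(Z^2)$ words $v\in\calW(Z)$ have $\Sigma(v)>T^{3/4}$. An occurrence of the digit $a$ in $v$ is a factorization $v=v_1av_2$, and then $q(v_1)\,a\,q(v_2)\le Z$ by \eqref{e:mult}. The total number of occurrences of $a$ in the words of $\calW(Z)$ is therefore at most
\[
\sum_{q\le Z}2q\cdot2\Big(\frac Z{aq}\Big)^2\lesssim\frac{Z^2\log Z}{a^2}.
\]
Hence
\[
\sum_{v\in\calW(Z)}\min(\Sigma(v),T)\lesssim Z^2\log Z\sum_{a\ge1}\frac{\min(a,T)}{a^2}\lesssim Z^2\,T^{2/3}\log T,
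\]
and only $O(Z^2T^{-1/12}\log T)$ words have $\Sigma(v)>T^{3/4}$. The last assertion of the proposition follows by summing over $u$, since $|\calW(Y)|\sim cY^2$.\qed

\subsection{Proof of Proposition \ref{p:law}}
The function $\Phi_m$ is even, continuous and integrable. By the continuity theorem for Fourier transforms of finite measures, and Fourier inversion, it suffices to show that for each fixed $t$
\[
\frac1{cY^2}\sum_{\substack{w\in\calW(Y)\\ \max w\le mT}}e^{it\Alt(w)/T}\to\Phi_m(t).
\]
For a good word $w=uv$ and large $T$, the condition $\max w\le mT$ is equivalent to $\max u\le mT$, and $\Alt(w)=\Alt(u)+O(T^{3/4})$. By Proposition \ref{p:good} the left side is therefore $\bbE P_N+o(1)$, where $\bbE$ is the Lebesgue integral over $z\in(0,1)$ and
\[
P_j=\prod_{l=1}^j(1+\xi_l),\qquad\xi_l(z)=\one_{a_l(z)\le mT}\,e^{(-1)^l\,it\,a_l(z)/T}-1 .
\]

We show that the factors may be treated as independent. Implied constants now depend on $t$ and $m$. Note that $|1+\xi_l|\le1$ and $|\xi_l|\lesssim\min(a_l/T,1)$, and that
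\begin{equation}\label{e:digit}
\nu(a_l=a)=\frac1{\log2}\log\frac{(a+1)^2}{a(a+2)}=\frac{1+O(1/a)}{a^2\log2}.
\end{equation}
So $\|\xi_l\|_1\lesssim\delta:=(\log T)/T$, and by \eqref{e:mix} also $\bbE|\xi_l\xi_j|\lesssim\delta^2$ for $l<j$.

Put $\lambda_j=\int\xi_j\,d\nu$ and $k=\lfloor\sqrt T\rfloor$, so that $\rho^k\lesssim\delta$. For $j>k$ we have $|P_{j-1}-P_{j-1-k}|\le\sum_{l=j-k}^{j-1}|\xi_l|$. Using this bound, then \eqref{e:mix}, and then this bound again, we get
\begin{align*}
\bbE(P_{j-1}\xi_j)&=\bbE(P_{j-1-k}\,\xi_j)+O(k\delta^2)\\
&=\lambda_j\,\bbE P_{j-1-k}+O(k\delta^2)=\lambda_j\,\bbE P_{j-1}+O(k\delta^2).
\end{align*}
Thus $\bbE P_j-(1+\lambda_j)\bbE P_{j-1}$ is $O(k\delta^2)$ for $j>k$, and it is trivially $O(\delta)$ for $j\le k$. Since $|1+\lambda_j|\le1$ and $Nk\delta^2+k\delta\to0$, it follows that
\[
\bbE P_N=\prod_{j=1}^N(1+\lambda_j)+o(1).
\]

The numbers $\lambda_j$ alternate between $\lambda_1=O(\delta)$ and its complex conjugate, and $N$ is even. So the product equals
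\[
|1+\lambda_1|^N=\exp\big(N\,\mathrm{Re}\,\lambda_1+O(N\delta^2)\big).
\]
Finally, by \eqref{e:digit},
\[
N\,\mathrm{Re}\,\lambda_1=\frac{N}{T\log2}\cdot\frac1T\sum_{a\ge1}\frac{\one_{a/T\le m}\cos(ta/T)-1}{(a/T)^2}\,\big(1+O(1/a)\big).
\]
The first factor tends to $2c$ by \eqref{e:N}. The function $(\one_{y\le m}\cos(ty)-1)/y^2$ is piecewise continuous and $O(\min(1,y^{-2}))$. So the terms $O(1/a)$ contribute $O(\delta)$, and what is left is a Riemann sum converging to the integral of this function over $(0,\infty)$. Hence $\bbE P_N\to\Phi_m(t)$.\qed

\begin{thebibliography}{99}

\bibitem{AkaEinsiedler}
M.~Aka and M.~Einsiedler, \emph{Duke's theorem for subcollections}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 335--342.

\bibitem{ArmendarizLoulakis}
I.~Armend\'ariz and M.~Loulakis, \emph{Conditional distribution of heavy tailed random variables on large deviations of their sum}, Stochastic Process. Appl. \textbf{121} (2011), 1138--1147.

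\bibitem{Artin}
E.~Artin, \emph{Ein mechanisches System mit quasiergodischen Bahnen}, Abh. Math. Sem. Univ. Hamburg \textbf{3} (1924), 170--175.

\bibitem{BaeriswylStufler}
F.~Baeriswyl and B.~Stufler, \emph{The critical Cauchy boundary for Gibbs partitions}, arXiv:2611.05285.

\bibitem{BettinDrappeau}
S.~Bettin and S.~Drappeau, \emph{Limit laws for rational continued fractions and value distribution of quantum modular forms}, arXiv:1903.00457.

\bibitem{BurrinEssen}
C.~Burrin and F.~von Essen, \emph{Windings of prime geodesics}, arXiv:2209.06233.

\bibitem{Fixed}
\emph{The Cauchy distribution of fixed-denominator Dedekind sums}, preprint, arXiv:2612.39726.

\bibitem{CN}
P.~Constantinescu and A.~C. Nordentoft, \emph{Non-vanishing of geodesic periods of automorphic forms}, arXiv:2404.12982.

\bibitem{EW}
M.~Einsiedler and T.~Ward, \emph{Ergodic theory with a view towards number theory}, Graduate Texts in Mathematics, vol. 259, Springer, 2011.

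\bibitem{Ghys}
\'E.~Ghys, \emph{Knots and dynamics}, International Congress of Mathematicians, Vol.~I, Eur. Math. Soc., Z\"urich, 2007, 247--277.

\bibitem{GLJ}
Y.~Guivarc'h and Y.~Le Jan, \emph{Asymptotic winding of the geodesic flow on modular surfaces and continued fractions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 23--50.

\bibitem{Hensley}
D.~Hensley, \emph{The largest digit in the continued fraction expansion of a rational number}, Pacific J. Math. \textbf{151} (1991), 237--255.

\bibitem{IRV}
G.~Iommi, F.~Riquelme and A.~Velozo, \emph{Equidistribution and thermodynamics at infinity}, arXiv:2608.19457.

\bibitem{IK}
M.~Iosifescu and C.~Kraaikamp, \emph{Metrical theory of continued fractions}, Kluwer, Dordrecht, 2002.

\bibitem{Kelmer}
D.~Kelmer, \emph{Quadratic irrationals and linking numbers of modular knots}, arXiv:1205.2230.

\bibitem{Kifer}
Y.~Kifer, \emph{Large deviations, averaging and periodic orbits of dynamical systems}, Comm. Math. Phys. \textbf{162} (1994), 33--46.

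\bibitem{Mozzochi}
C.~J. Mozzochi, \emph{Linking numbers of modular geodesics}, Israel J. Math. \textbf{195} (2013), 71--95.

\bibitem{Pollicott}
M.~Pollicott, \emph{Distribution of closed geodesics on the modular surface and quadratic irrationals}, Bull. Soc. Math. France \textbf{114} (1986), 431--446.

\bibitem{Sarnak}
P.~Sarnak, \emph{Linking numbers of modular knots}, Commun. Math. Anal. \textbf{8} (2010), 136--144.

\bibitem{Series}
C.~Series, \emph{The modular surface and continued fractions}, J. London Math. Soc. (2) \textbf{31} (1985), 69--80.

\bibitem{Simon}
C.-L. Simon, \emph{Linking numbers of modular knots}, Geom. Topol. \textbf{29} (2025), 3241--3270.

\bibitem{Vardi}
I.~Vardi, \emph{Dedekind sums have a limiting distribution}, Internat. Math. Res. Notices (1993), no.~1, 1--12.

\end{thebibliography}
\end{document}
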